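\documentclass[11pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\kS{\mathfrak{S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Long cycles of words]{Universality of the long cycles of words in conjugacy invariant permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the whole cycle structure of a word in independent conjugacy invariant permutations, which answers a question left open by Kammoun and Ma\"ida. Under their assumptions on short cycles, a word that is not a proper power is asymptotically uniform in total variation, given its sign. The inputs may have a number of cycles of order $n$. When the syllables of the word have $o(\sqrt n)$ fixed points, we give a necessary and sufficient condition on the conjugacy classes. The results extend to words with constants and to random actions of free products of finite groups.
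\end{abstract}

\maketitle

\section{Introduction and main results}

The study of the cycles of a uniform permutation goes back to Montmort's problem of coincidences. The picture is now classical \cite{ABT}. The short cycles are counted by independent Poisson variables, the total number of cycles is asymptotically Gaussian, and the long cycles follow the Poisson--Dirichlet law $\mathrm{PD}(1)$. These limits are expected to hold for many permutations that are far from uniform by construction.

A natural test is to evaluate a word at independent random permutations. Nica \cite{Nica} found the law of the short cycles when the inputs are uniform. His theorem was extended to restricted cycle lengths by Benaych-Georges \cite{BG}, to random actions of free products by Puder and Zimhoni \cite{PZ}, and to general conjugacy invariant inputs by Kammoun and Ma\"ida \cite{KM}. These results concern cycles of bounded length, and \cite[Section 1]{KM} leaves the long cycles as an open question. The goal of this article is to answer it. One step of our proof resembles the method of merging cycles, which Guionnet and Kammoun \cite{GK} used to prove the universality of large deviations.

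We write $\kS_n$ for the group of permutations of $[n]=\{1,\dots,n\}$, $\#(\sigma)$ for the number of cycles of $\sigma$, and $\#_j(\sigma)$ for its number of cycles of length $j$. A random permutation is \emph{conjugacy invariant} if it is uniform conditionally on its cycle type. We measure universality as follows.

\begin{definition}
Let $W$ be a random permutation and $L\ge0$. Given $W$, let $W^{(L)}$ be uniform among the permutations with the same sign and the same values of $\#_1,\dots,\#_L$ as $W$. We denote by $\Delta_L(W)$ the total variation distance between the laws of the cycle types of $W$ and $W^{(L)}$.
\end{definition}

If $W$ is conjugacy invariant, this is also the distance between the laws of $W$ and $W^{(L)}$. In that case, $\Delta_0(W)\to0$ means that $W$ is asymptotically uniform given its sign.

\subsection{Words in conjugacy invariant permutations}

Let $\sigma_1,\dots,\sigma_r$ be independent conjugacy invariant permutations of size $n$. Fix a word
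\[
w(\sigma)=\sigma_{b_\ell}^{k_\ell}\cdots\sigma_{b_1}^{k_1},\qquad \ell\ge2,\quad k_i\ne0,\quad b_{i+1}\ne b_i,
\]
with indices taken modulo $\ell$. Every word is conjugate to one of this form or to a power of a single letter. The known result on short cycles is the following.

\begin{theorem}[\cite{KM}]\label{thm:KM}
Suppose that $w$ is not a proper power, and let $N_a=\{|k_i|:b_i=a\}$. Assume that for each letter $a$, in probability,
\begin{itemize}
\item $\#_j(\sigma_a)/\sqrt n\to0$ if $j$ divides an element of $N_a$;
\item $\#_j(\sigma_a)/n\to0$ if $j\le\max N_a$ or $j\in N_a+N_a$.
\end{itemize}
Then, for fixed $L$, the variables $\#_j(w(\sigma))$, $j\le L$, converge in law to independent Poisson variables with means $1/j$.
\end{theorem}

Two quantities govern the whole cycle structure. The first is
\[
F_w=\max_i\#_1\big(\sigma_{b_i}^{k_i}\big).
\]
The second measures how much the word resembles one of its rotations, or a rotation of its inverse. We let $\kappa_w$ be the largest of the numbers
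\begin{align*}
&\prod_{i=1}^\ell\frac1n\#_1\big(\sigma_{b_i}^{k_i-k_{i+s}}\big),&&\text{where $s\not\equiv0 \bmod \ell$ and $b_{i+s}=b_i$ for all $i$},\\
&\prod_{i=1}^\ell\frac1n\#_1\big(\sigma_{b_i}^{k_i+k_{s-i}}\big),&&\text{where $b_{s-i}=b_i$ for all $i$}.
\end{align*}
A maximum over the empty set is $0$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Suppose that $F_w/\sqrt n$ is tight and that $\P(\kappa_w\le\kappa)\to1$ for some $\kappa<1$. Then
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\Delta_L(w(\sigma))=0.
\]
Moreover, the ranked cycle lengths of $w(\sigma)$ divided by $n$ converge in law to $\mathrm{PD}(1)$, and $(\#(w(\sigma))-\ln n)/\sqrt{\ln n}$ converges in law to $\mathcal N(0,1)$.
\item If $F_w/\sqrt n\to0$ and $\kappa_w\to0$ in probability, then $\Delta_0(w(\sigma))\to0$.
\item If each $\sigma_a$ is uniform in a conjugacy class and $F_w=o(\sqrt n)$, then $\Delta_0(w(\sigma))\to0$ if and only if $\kappa_w\to0$.
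\end{enumerate}
\end{theorem}

No bound on $\#(\sigma_a)$ is assumed. For instance, the inputs may consist entirely of $3$-cycles, a class that occupies a fraction $(n!)^{-1/3+o(1)}$ of $\kS_n$.

\subsection{Strategy of the proofs}

We deduce Theorem~\ref{thm:main} from a statement on words with constants. Let $\pi_1,\dots,\pi_r$ be independent and uniform in $\kS_n$. Fix symbols $y_1,\dots,y_m\in\{\pi_a^{\pm1}\}$, indexed modulo $m$, in which each variable occurs a positive even number of times. Let $\tau_1,\dots,\tau_m\in\kS_n$ be deterministic, and set
\[
W=\tau_my_m\cdots\tau_1y_1 .
\]
The sign of $W$ is deterministic. The index $i$ is \emph{critical} if $y_{i+1}=y_i^{-1}$ as symbols, and we put
\[
A_n=n^{-1/2}\max_{i\text{ critical}}\#_1(\tau_i).
\]
A \emph{symmetry} is one of the following:
\begin{itemize}
\item a \emph{rotation}, that is, $s\not\equiv0\bmod m$ with $y_{i+s}=y_i$ for all $i$; we then set $\tau_i'=\tau_{i+s}$;
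\item a \emph{reflection}, that is, $s$ with $y_{s+1-i}=y_i^{-1}$ for all $i$; we then set $\tau_i'=\tau_{s-i}^{-1}$.
\end{itemize}
Its \emph{agreement sets} are the $m$ sets $\{v:\tau_i(v)=\tau_i'(v)\}$. Its \emph{weight} is the product of their densities in $[n]$. Let $\kappa_n$ be the largest weight of a symmetry. Our hypotheses are
\begin{gather}
\sup_nA_n<\infty,\tag{$\mathcal H_1$}\label{H1}\\
\limsup_n\kappa_n<1.\tag{$\mathcal H_2$}\label{H2}
\end{gather}
Throughout, $n$ is large, and the positive constants $c,C$ depend only on $m$ and on the bounds in the hypotheses in force.

\begin{theorem}\label{thm:meta}
\leavevmode
\begin{enumerate}
\item Under \eqref{H1} and \eqref{H2}, $\limsup_n\Delta_L(W)\le Ce^{-cL}$, and the two limit laws of Theorem~\ref{thm:main}(1) hold for $W$.
\item If $A_n\to0$, then $\Delta_0(W)\to0$ if and only if $\kappa_n\to0$.
\end{enumerate}
\end{theorem}

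The argument of \cite{GK}, which develops that of \cite{Kam}, compares two laws through a common reference. One discards the permutations with many cycles, merges the cycles of the others into a single cycle, and checks that the statistic under study has hardly moved. We cannot merge the inputs, since this may take order $n$ transpositions. The analogous step in our proof merges the cycles of the \emph{output}, and takes as statistic its own density
\[
f(\rho)=\frac{\P(W\text{ has cycle type }\rho)}{\P(\pi_1\text{ has cycle type }\rho)}.
\]
We use three polylogarithmic scales,
\[
q=\lceil(\ln n)^2\rceil,\qquad J=q^{m+1},\qquad K=J^{m+1}.
\]
For a partition $\rho$ of $n$, merge all the parts larger than $K$ into one. If this changes the sign, split off a part equal to $K+1$. Call the result $\rho^*$. It depends only on the sign of $\rho$ and on its parts of size at most $K$.

Let $\mathcal B$ be the set of partitions of $n$ that have the sign of $W$, at most $q$ parts, and at least one part in $[2J,K]$. The main step is an exponential approximation for the density.

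\begin{proposition}\label{prop:merge}
Under \eqref{H1} and \eqref{H2}, we have $\P(\#(W)>q)\to0$ and
\[
\max_{\rho\in\mathcal B}|f(\rho)-f(\rho^*)|\le e^{-cJ}.
\]
\end{proposition}

Only the cycles of length at most $K$ remain. We treat them with a coupling by a single transposition. With the convention $0^0=1$, put
\begin{equation}\label{eq:delta}
\delta_L=\sum_{E>L}\Big(\kappa_n^{E/m^2}+A_n^2\,\kappa_n^{\lfloor(E-1)/m\rfloor}\Big).
\end{equation}

\begin{proposition}\label{prop:short}
Assume \eqref{H1} and fix $L\ge0$. Let $P_j$ be independent Poisson variables with means $1/j$, independent of $W$. The total variation distance between the laws of
\[
(\#_j(W))_{j\le K}\qquad\text{and}\qquad(\#_1(W),\dots,\#_L(W),P_{L+1},\dots,P_K)
\]
is at most $C\delta_L+o(1)$.
\end{proposition}

\subsection{Applications}

\subsubsection{Applications to conjugacy invariant permutations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
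Discard the letters absent from $w$. Write $\sigma_a=\pi_ag_a\pi_a^{-1}$ with $g_a$ independent of the uniform permutations, and condition on the $g_a$. Then $w(\sigma)=W$ with $m=2\ell$ and
\[
y_{2i-1}=\pi_{b_i}^{-1},\qquad\tau_{2i-1}=g_{b_i}^{k_i},\qquad y_{2i}=\pi_{b_i},\qquad\tau_{2i}=\mathrm{id}.
\]
The critical indices are the odd ones, so $A_n=F_w/\sqrt n$. Every symmetry has $s$ even, and their weights are the numbers that define $\kappa_w$.

Theorem~\ref{thm:meta} holds for every admissible sequence of constants, hence uniformly under given bounds. We can therefore average over the $g_a$, using that $\Delta_L$ is a convex function of the law.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:KM}, $\Delta_0(w(\sigma))\to0$. In particular, the long cycles of $w(\sigma)$ have the limit $\mathrm{PD}(1)$.
\end{corollary}

\begin{proof}
The first hypothesis gives $F_w/\sqrt n\to0$. The word $w$ is neither a proper power nor conjugate to its inverse in the free group. So each product in the definition of $\kappa_w$ contains a factor $\#_1(\sigma_a^k)/n$ with $k\neq0$. Every divisor of $|k|$ is at most $\max N_a$ or belongs to $N_a+N_a$. Hence this factor tends to $0$.
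\end{proof}

\subsubsection{Applications to random triangulations}

Let $n$ be a multiple of $6$. Let $\sigma_1$ be a uniform product of $n/2$ disjoint transpositions, and $\sigma_2$ an independent uniform product of $n/3$ disjoint $3$-cycles. They encode a random gluing of triangles. For $u\in\{\pm1\}^p$, the cycles of
\[
w_u(\sigma)=\sigma_2^{u_p}\sigma_1\cdots\sigma_2^{u_1}\sigma_1
\]
are the closed paths of the dual graph that turn left and right according to the periodic pattern $u$. Gamburd \cite{Gam} treated the case $p=1$.

\begin{corollary}
We have $\Delta_0(w_u(\sigma))\to0$ if and only if $u$ differs from its nontrivial rotations and from all rotations of $(-u_p,\dots,-u_1)$.
\end{corollary}

\begin{proof}
Here $F_{w_u}=0$. Moreover, $\kappa_{w_u}$ equals $0$ under the stated condition and $1$ otherwise.
\end{proof}

\subsubsection{Applications to free products of finite groups}

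The next statement covers the modular group $\mathrm{PSL}_2(\mathbb Z)$. It is proved in Section~\ref{sec:free}.

\begin{corollary}\label{cor:free}
Let $\Gamma=G_1*\dots*G_r$ with each $G_a$ finite, and let $\phi$ be uniform in $\Hom(\Gamma,\kS_n)$. Let $\gamma\in\Gamma$ have infinite order, and be neither a proper power nor conjugate to $\gamma^{-1}$. Then $\Delta_0(\phi(\gamma))\to0$.
\end{corollary}

\subsection{Some comments}

For prescribed conjugacy classes, the closest earlier results on long cycles concern the product $\sigma_2\sigma_1$. They were obtained through characters in \cite{Gam,LS,CP}, and through a peeling exploration in \cite{BCP}. The character approach uses the identity $\E\chi(\sigma_2\sigma_1)=\chi(\sigma_1)\chi(\sigma_2)/\chi(1)$, which has no general counterpart when letters are repeated.

For general words in uniform permutations, strong bounds on stable characters are proved in \cite{HP,Cas,TS}. An equidistribution result for the values of words with constants is given in \cite{AST}. To our knowledge, the long cycles of general words in prescribed classes had not been determined.

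Our merging step resembles the scheme of \cite{GK,Kam}. We borrow several tools. The integral formula for the symmetrizer, used at a polynomial cost, is standard in quantum information theory \cite{CKR,Har}. The enumeration of short orbits follows the method of Broder and Shamir \cite{BS}, and the Poisson approximation uses Barbour's generator approach \cite{Bar}. The main new ingredients are Lemma~\ref{lem:network} and the deduction of Proposition~\ref{prop:merge} from it.

\section{Proof of the results}

\subsection{Ports, links and chords}

A \emph{port} is a pair $(y,v)$, where $y$ is a symbol $\pi_a^{\pm1}$ and $v\in[n]$ is its \emph{site}. A random \emph{link} joins $(y,v)$ to $(y^{-1},y(v))$. For each $i$ and $v$, a deterministic \emph{chord of type $i$} goes from $(y_i^{-1},v)$ to $(y_{i+1},\tau_i(v))$. To compute $W(v)$, one starts at $(y_1,v)$ and crosses alternately a link and a chord, the chords having types $1,\dots,m$.

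Let $I_a=\{i:y_i=\pi_a^{\pm1}\}$. We give each port of the variable $\pi_a$ a set of \emph{legs} indexed by $I_a$. A chord of type $i$ is attached to leg $i$ of its origin and to leg $i+1$ of its end. Every leg then carries exactly one end of a chord.

A chord is a loop exactly when $i$ is critical and $\tau_i(v)=v$. Under \eqref{H1}, there are $O(\sqrt n)$ loops.

\subsection{An estimate on tensor contractions}

Let $Q\ge2$ and $H=\mathbb C^Q$. Constants will not depend on $Q$. Choose unit vectors $\psi_a\in H^{\otimes I_a}$. Put $\psi_a$ at every port $(\pi_a^{-1},v)$ and $\overline{\psi_a}$ at every port $(\pi_a,v)$. For a $Q\times Q$ matrix $M$, let $Z(\psi,M)$ be the number obtained by contracting these tensors along all chords, with $M$ inserted on each chord of type $m$. It is a linear function of $M^{\otimes n}$.

Let $R$ be the representation of $\kS_n$ that permutes the factors of $H^{\otimes n}$. The operator $\E R(\pi_a)^{\otimes I_a}$ is the projection onto $\mathrm{Sym}^n(H^{\otimes I_a})$. By Schur's lemma, it equals
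\[
\dim\mathrm{Sym}^n(H^{\otimes I_a})\int\psi_a^{\otimes n}(\psi_a^{\otimes n})^*\,d\psi_a ,
\]
where $d\psi_a$ is the uniform law on the unit sphere. Expand the trace below into matrix entries, and use $R(\pi^{-1})=R(\pi)^{\mathsf T}$. This gives
\begin{equation}\label{eq:integral}
\E\tr\big(M^{\otimes n}R(W)\big)=D\int Z(\psi,M)\,d\psi,\qquad D\le(n+1)^{rQ^m},
\end{equation}
where $D$ is the product of the $r$ dimensions.

For $S\subset I_a$, let $d(S)$ be the distance from $\psi_a$ to the set of vectors $u\otimes u'$ with $u\in H^{\otimes S}$ and $u'\in H^{\otimes(I_a\setminus S)}$. View $\psi_a$ as a matrix between these two spaces, with largest singular value $s_1$. Then $d(S)^2=\|\psi_a\|^2-s_1^2$. The quantity $d(S)$ is $1$-Lipschitz in $\psi_a$. It is unchanged by complex conjugation and by unitary maps on single legs. Moreover,
\begin{equation}\label{eq:cap}
d(S\cap S')\le2d(S)+d(S').
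\end{equation}
Indeed, replace $\psi_a$ by the nearest $u\otimes u'$ for the cut $S$. For this vector, the largest singular value across $S'$ is the product of those of $u$ and $u'$. It is thus at most the largest singular value across $S\cap S'$. The Lipschitz property gives \eqref{eq:cap}.

Put $\eps=\eps(\psi)=\max_id(\{i\})$. For each leg of a tensor, there is a rank one orthogonal projection on that leg which moves the tensor by at most $\eps$. Let $P$ be such a projection for leg $m$ of the tensor at the ports $(y_m^{-1},v)$, and set $B_z=P+z(1-P)$.

\begin{lemma}\label{lem:network}
Assume \eqref{H1} and \eqref{H2}. For every unitary $U$ and every $z$ with $|z|=2$,
\[
|Z(\psi,U)|\le\exp(CQ^m-cn\eps^2),\qquad|Z(\psi,UB_z)|\le\exp(CQ^m+2n\eps^2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: loops and the second bound.} By the Cauchy--Schwarz inequality, contracting two tensors along all the edges between them gives a tensor whose norm is at most the product of their norms. This remains true with unitary maps on the edges. Hence a network without loops is bounded by the product of the norms of its tensors.

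Applying the projections on all legs shows that $\psi_a$ is within $m\eps$ of a product of single-leg vectors, of norm at most $1$. Contracting the loops at a port is a linear map of norm at most $Q^{m/2}$. It sends such a product to a vector of norm at most $1$. So the ports with loops contribute in total at most
\begin{equation}\label{eq:loops}
(1+CQ^{m/2}\eps)^{C\sqrt n}\le\exp(C\theta^{-1}Q^m+\theta n\eps^2)\qquad\text{for every }\theta>0.
\end{equation}
For the second bound, absorb $B_z$ into the tensors at the ports $(y_m^{-1},v)$. Each moves by at most $3\eps$, and its squared norm becomes at most $1+3\eps^2$. We conclude with \eqref{eq:loops} and $\theta=1/2$.

\emph{Step 2: frequent patterns.} Consider an ordered pair of distinct ports without loops, joined by at least one chord. Its \emph{pattern} records the two symbols and the types and directions of all chords between the two ports. The number $N$ of possible patterns is bounded in terms of $m$.

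Choose a constant $c_0\in(0,1/2]$ with $(1-c_0)^m>\kappa_n$ for large $n$. Call a pattern \emph{frequent} if it occurs at least $c_0n/(2N)$ times. The norm of the contraction of a pair along its chords depends only on the pattern, once $\psi$ and $U$ are fixed. Let $1-\eta^2$ be the smallest squared norm among frequent patterns.

Since degrees are bounded, there are $cn$ disjoint pairs with the minimizing pattern. Contract them first. Step 1 gives
\[
|Z(\psi,U)|\le\exp(-cn\eta^2+C\theta^{-1}Q^m+\theta n\eps^2).
\]
It is therefore enough to prove that $\eps\le C\eta$.

\emph{Step 3: transport.} Take a frequent pattern whose chords join a set $T$ of legs of the first port to a set $T'$ of legs of the second. For $S\subset T$, let $S'\subset T'$ be its image. We claim that
\begin{equation}\label{eq:transport}
d(T)\le2\eta,\qquad d(T')\le2\eta,\qquad|d(S)-d(S')|\le4\eta .
\end{equation}
Absorb the unitary maps on these chords into the second tensor, conjugate it, and identify $T'$ with $T$. Write the two tensors as matrices $X,X'$ with rows indexed by a basis of $H^{\otimes T}$. The positive matrices $\varrho=XX^*$ and $\varrho'=X'X'^*$ have trace one, and the squared norm of the contraction is $\tr(\varrho\varrho')\ge1-\eta^2$.

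So the top eigenvalue of $\varrho$ is at least $1-\eta^2$, and a corresponding unit eigenvector $\varphi$ satisfies $\langle\varphi,\varrho'\varphi\rangle\ge1-2\eta^2$. Each of the two tensors is thus within $2\eta$ of the tensor product of $\varphi$ with a unit vector. This proves \eqref{eq:transport}.

\emph{Step 4: separation of the legs.} Let $i\ne j$ belong to $I_a$. We show that
\begin{equation}\label{eq:sep}
\text{there is $S\subset I_a$ with $i\in S$, $j\notin S$ and $d(S)\le C\eta$.}
\end{equation}
At the port $(y_i^{-1},v)$, leg $i$ leads to leg $i+1$ of $(y_{i+1},\tau_i(v))$. If $y_j=y_i$, then leg $j$ leads to leg $j^+=j+1$ of $(y_{j+1},\tau_j(v))$. If $y_j=y_i^{-1}$, it leads to leg $j^+=j-1$ of $(y_{j-1}^{-1},\tau_{j-1}^{-1}(v))$. Say that $(i,j)$ \emph{splits} if the two ports reached are different for at least $c_0n$ sites $v$.

Suppose that $(i,j)$ splits. Discard the $O(\sqrt n)$ sites that involve a port with a loop. The pigeonhole principle gives a frequent pattern with $i\in T$ and $j\notin T$. Then \eqref{eq:sep} holds with $S=T$.

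Suppose that $(i,j)$ does not split. In the same way, some frequent pattern has $i,j\in T$ and sends them to $i+1,j^+$. Then \eqref{eq:sep} for $(i+1,j^+)$ implies \eqref{eq:sep} for $(i,j)$, with a larger constant. To see this, intersect the separating set with $T'$ using \eqref{eq:cap}, and pull it back using \eqref{eq:transport}.

Iterate the map $(i,j)\mapsto(i+1,j^+)$. If $m$ successive pairs did not split, we would get a symmetry of weight at least $(1-c_0)^m>\kappa_n$. It would be the rotation $s=j-i$ when $y_j=y_i$, and the reflection $s=i+j-1$ otherwise. This is impossible, so \eqref{eq:sep} holds.

Finally, intersect these sets over $j\neq i$. By \eqref{eq:cap}, $d(\{i\})\le C\eta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:merge}}

We use the symmetric functions $s_\lambda,h_\alpha,e_\beta,p_\rho$ and the standard identities of \cite[Chapter I]{Mac}. Let $\chi_\lambda$ be the irreducible characters of $\kS_n$. Define a linear form on symmetric functions of degree $n$ by
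\[
\Lambda(s_\lambda)=\E\chi_\lambda(W).
\]
By orthogonality of characters, $\Lambda(p_\rho)=f(\rho)$. Let $\omega$ be the involution that exchanges $h_i$ with $e_i$, and $s_\lambda$ with $s_{\lambda'}$. Since the sign of $W$ is deterministic, $\Lambda\circ\omega=\pm\Lambda$.

\begin{lemma}\label{lem:char}
Assume \eqref{H1} and \eqref{H2}, and let $Q\ge2$.
\begin{enumerate}
\item $\E\,Q^{\#(W)}\le\exp(CQ^m\ln n)$.
\item If $\lambda$ has at most $Q$ rows, then $|\Lambda(s_\lambda)|\le\exp\big(CQ^m\ln n-c(n-\lambda_1)\big)$.
\item If $\alpha$ and $\beta$ have at most $Q$ parts in total, then
\[
|\Lambda(h_\alpha e_\beta)|\le\exp\big(CQ^m\ln n-c\min(|\alpha|,|\beta|)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $M=\mathrm{Id}$ in \eqref{eq:integral} and apply Lemma~\ref{lem:network}.

(2) Schur--Weyl duality gives $\chi_\lambda(g)=\int\overline{s_\lambda(U)}\tr(U^{\otimes n}R(g))\,dU$, where $dU$ is the Haar probability measure on the unitary group. Hence
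\[
\Lambda(s_\lambda)=D\int G_\psi(1)\,d\psi,\qquad G_\psi(z)=\int\overline{s_\lambda(U)}\,Z(\psi,UB_z)\,dU.
\]
The operator $\int\overline{s_\lambda(U)}U^{\otimes n}dU$ is a multiple of the projection onto the $\lambda$-isotypic component of $H^{\otimes n}$. All weights of this component have coordinates at most $\lambda_1$. As $B_z$ has eigenvalues $1,z,\dots,z$, the polynomial $G_\psi$ is divisible by $z^k$, where $k=n-\lambda_1$.

The maximum principle, the bound $\int|s_\lambda|\,dU\le1$ and Lemma~\ref{lem:network} give
\[
|G_\psi(1)|\le e^{CQ^m}\min\big(e^{-cn\eps^2},\,2^{-k}e^{2n\eps^2}\big).
\]
Use the first term if $n\eps^2\ge k/4$, and the second otherwise.

(3) The function $h_\alpha e_\beta$ corresponds to a representation $R'$ by signed permutation matrices. Its basis consists of the colourings of $[n]$ whose classes have the sizes given by $\alpha$ and $\beta$. Call the colours of $\beta$ \emph{odd}. A transposition inside a colour class acts on the colouring by $-1$ if the colour is odd, and by $+1$ otherwise.

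The entries of $\E R'(\pi_a)^{\otimes I_a}$ are indexed by pairs of maps $\xi,\xi':[n]\to[Q]^{I_a}$. An entry vanishes unless $\xi$ and $\xi'$ have the same empirical distribution $t$. Call an element of $[Q]^{I_a}$ odd if it has an odd number of odd coordinates. The entry also vanishes if $\xi$ takes some odd value twice, since a transposition then acts on $\xi$ by $-1$.

In the remaining cases, the modulus of the entry is at most the inverse of the multinomial coefficient of $nt$. With $\psi_a=\sqrt t$, the usual lower bound on multinomial coefficients shows that this is at most
\[
(n+1)^{Q^m}\prod_{v\in[n]}\psi_a(\xi(v))\,\psi_a(\xi'(v)).
\]
Expand $\E\tr R'(W)$, take absolute values, and sum over the empirical distributions. We get
\[
|\Lambda(h_\alpha e_\beta)|\le(n+1)^{2rQ^m}\max_\psi Z(\psi,\mathrm{Id}),
\]
where the maximum runs over the vectors just described.

For such a vector, let $\psi_a^0$ be its restriction to the even elements of $[Q]^{I_a}$. Then $\|\psi_a-\psi_a^0\|^2\le Q^m/n$. As a matrix between one leg and the others, $\psi_a^0$ is block diagonal according to parity. Its two blocks have squared Euclidean norms at most $|\alpha|/n$ and $|\beta|/n$. So its squared distance to the matrices of rank at most one is at least $(\min(|\alpha|,|\beta|)-Q^m)/n$. Consequently,
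\[
n\eps^2\ge\tfrac12\min(|\alpha|,|\beta|)-2Q^m,
\]
and Lemma~\ref{lem:network} concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:merge}]
The first assertion follows from Lemma~\ref{lem:char}(1) with $Q=2$.

Let $\rho\in\mathcal B$ have a part $k\in[2J,K]$. This part also belongs to $\rho^*$, so we can write
\begin{equation}\label{eq:diff}
p_\rho-p_{\rho^*}=p_k\sum_{\lambda\vdash n-k}a_\lambda s_\lambda .
\end{equation}
Both partitions have at most $q$ parts. In the Murnaghan--Nakayama rule, each added ribbon has at most $n$ possible positions and contains at most one diagonal box. Hence $\sum|a_\lambda|\le2n^q$, and every $\lambda$ with $a_\lambda\ne0$ has at most $q$ diagonal boxes.

Next, $a_\lambda=0$ if $|\lambda|-\lambda_1\le K$. Indeed, the Jacobi--Trudi formula writes $\chi_\lambda$ as a combination of permutation characters induced from Young subgroups with a block of size at least $|\lambda|-K$. Such a character counts distributions of the cycles among the blocks, and all cycles longer than $K$ must go to that block. So $\chi_\lambda$ depends only on the cycles of length at most $K$. Since $\rho$ and $\rho^*$ have the same sign, we also have $a_\lambda=0$ if $|\lambda|-\lambda_1'\le K$.

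Fix $\lambda$ with $a_\lambda\neq0$. In view of the identity
\[
p_k=\sum_{i=0}^k(-1)^{i-1}i\,e_ih_{k-i},
\]
we bound $\Lambda(e_ih_{k-i}s_\lambda)$ for $0\le i\le k$. The above properties of $\lambda$ also hold for $\lambda'$. After applying $\omega$ if necessary, we may thus assume that $k-i\ge k/2\ge J$.

\emph{Case $i+\lambda_1'\ge J$.} Giambelli's formula expresses $s_\lambda$ as a determinant of hook Schur functions, of order at most $q$. Expand each hook as
\[
s_{(a+1,1^b)}=\sum_{j=0}^a(-1)^jh_{a-j}e_{b+1+j}.
\]
Then $e_ih_{k-i}s_\lambda$ is a signed sum of at most $q!\,n^q$ products $h_\alpha e_\beta$ with at most $2q+2$ factors. Each has $|\alpha|\ge k-i\ge J$ and $|\beta|\ge i+\lambda_1'\ge J$. Lemma~\ref{lem:char}(3) gives the bound $\exp(Cq^m\ln n-cJ)$.

\emph{Case $i+\lambda_1'<J$.} By Pieri's rules, $e_ih_{k-i}s_\lambda$ is a sum of at most $(n+1)^{2J}$ functions $s_\nu$, where $\nu$ contains $\lambda$ and has at most $J$ rows. Each has $n-\nu_1\ge|\lambda|-\lambda_1>K$. Lemma~\ref{lem:char}(2) gives the bound $\exp(CJ^m\ln n-cK)$.

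Since $q^m\ln n=o(J)$ and $J^m\ln n=o(K)$, applying $\Lambda$ to \eqref{eq:diff} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:short}}\label{sec:short}

Only \eqref{H1} is assumed in this subsection. A cycle of $W$ of length $j$ gives a closed walk with $jm$ crossings of links and $jm$ crossings of chords. We call it an \emph{orbit of length $j$}. It is \emph{short} if $j\le K$, and \emph{simple} if its $jm$ links are distinct. A \emph{root} is a choice of one of its $j$ crossings that read $y_1$. Let $S_j$ be the number of simple orbits of length $j$.

A link and a position modulo $m$ determine the whole walk. So each link is crossed at most $m$ times by all orbits together.

\begin{lemma}\label{lem:count}
The following bounds hold uniformly for $j\le K$.
\begin{enumerate}
\item The expected number of short orbits is at most $K^C$, and $\E[jS_j]=1+O(n^{-1/3})$.
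\item The expected number of non-simple orbits with length in $(L,K]$ is at most $C\delta_L+n^{-1/3}$.
\item The expected number of rooted simple orbits of length $j$ whose root link lies on another short orbit is at most $2m\kappa_n^j+n^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one rooted short orbit, or two that share a link. Their \emph{shape} records their lengths and the equalities among the successive ports they visit. The chords that they cross group these ports into connected \emph{clusters}. A cluster is \emph{folded} if one of its crossed chords is a loop. A cluster with a single port is necessarily folded.

Suppose that there are $E$ distinct links and $V$ clusters, of which $V'$ are folded. Define the \emph{excess} $\zeta$ by
\[
2\zeta=2E-2V+V'=\sum_{\text{clusters }\mathcal C}\big(|\mathcal C|-2+\mathbf 1_{\mathcal C\text{ folded}}\big).
\]
Every term of this sum is nonnegative.

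Given the shape, one site determines a whole cluster. There are at most $n$ choices for it, and at most $A_n\sqrt n$ if the cluster is folded. The $E$ links are present with probability at most $(n-E)^{-E}\le2n^{-E}$. So the expected number of occurrences of a shape is at most $2A_n^{V'}n^{-\zeta}$.

Call a cluster \emph{ordinary} if it has two ports and is not folded, and \emph{singular} otherwise. The graph of clusters and links is connected, so it has at most $2+2\zeta$ leaves. The other singular clusters contain at most $6\zeta$ ports in total. The singular ports are joined in pairs by chains of ordinary clusters, along which the walks have no choice.

A shape is therefore determined by this pairing, the lengths of the chains, the roots and lengths of the orbits, and the exit used at each of the at most $m(8\zeta+2)$ passages through a singular cluster. If no cluster is singular, there is one closed chain instead. Hence there are at most $K^{C(\zeta+1)}$ shapes of excess $\zeta$, and $V'\le8\zeta+2$.

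Summing over $\zeta$ proves the first bound in (1). It also shows that the shapes with $\zeta\ge1/2$ contribute at most $n^{-1/3}$.

To count rooted simple orbits, choose their $jm$ chords successively. There are $n-O(\sqrt n)$ choices at each step that avoid loops and earlier ports. The links are present with probability $(1+O(K^2/n))n^{-jm}$. This completes (1).

It remains to examine $\zeta=0$. The graph is then a circle of ordinary clusters, or a segment of ordinary clusters ending at two folded ports. In both cases, an orbit of length $j$ has $E\ge j$.

\emph{Circles.} A non-simple orbit makes several laps. Then $E\not\equiv0\bmod m$, the rotation by $E$ is a symmetry, and every chord of the orbit starts in the corresponding agreement set. One of these sets has density at most $\kappa_n^{1/m}$. Starting the lap at a chord of that type, we find at most $n^E\kappa_n^{E/m^2}$ choices. The expected number of such orbits with $E$ links is at most $2\kappa_n^{E/m^2}$.

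\emph{Segments.} The orbit goes back and forth. If it turns at its chord number $i_0$, then its chords number $i_0+k$ and $i_0-k$ join the same ports in opposite directions, for every $k$. So $s=2i_0$ is a reflection, and every chord starts in the corresponding agreement set. The expected number of such orbits with $E$ links is at most
\begin{equation}\label{eq:segment}
m\,(A_n\sqrt n)^2\,n^{E-1}\kappa_n^{\lfloor(E-1)/m\rfloor}\cdot2n^{-E}.
\end{equation}
Summing over $E>L$ proves (2).

In (3), a pair with $\zeta=0$ occupies exactly the circle of the simple orbit. The position at which the other orbit crosses the root link determines a symmetry, and there are at most $m$ such positions. All $jm$ chords start in the agreement sets of this symmetry. Each position thus contributes at most $2\kappa_n^j$.
\end{proof}

We now create an orbit with one transposition. Fix $j\le K$, let $y_1=\pi_a^{\pm1}$, and write $\pi=(\pi_1,\dots,\pi_r)$. Choose $v\in[n]$ uniformly and independently of $\pi$. From the port $\mathsf p=(y_1^{-1},v)$, follow $jm$ chords and the $jm-1$ links between them, starting with type $1$. The walk arrives at a port $\mathsf p'=(y_1,v')$.

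Let $\pi^\circ$ be obtained by linking $\mathsf p'$ to $\mathsf p$, and their former partners to each other. If they were already linked, set $\pi^\circ=\pi$. Let $\mathcal O$ be the event that the $2jm$ ports visited are distinct. On $\mathcal O$, the configuration $\pi^\circ$ has a simple orbit of length $j$ rooted at the link of $\mathsf p$.

Conversely, each such pair $(\pi^\circ,v)$ has $n_j=n-j|I_a|+1$ preimages in $\mathcal O$, one for each possible former partner of $\mathsf p'$. Hence, for every function $G$,
\begin{equation}\label{eq:switch}
n\,\E\big[\mathbf 1_{\mathcal O}\,G(\pi^\circ,v)\big]=n_j\,\E\sum_uG(\pi,u),
\end{equation}
where $u$ runs over the $jS_j$ sites that root a simple orbit of length $j$ in this way. Taking $G=1$ gives $\P(\mathcal O)=1-O(n^{-1/3})$.

On $\mathcal O$, the short orbits of $\pi^\circ$ are those of $\pi$ together with the new one, unless one of the following occurs.
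\begin{enumerate}
\item[(a)] The port $\mathsf p$ or $\mathsf p'$ lies on a short orbit of $\pi$. Given $\pi$, the map $v\mapsto v'$ is a bijection, so each of the two sites is uniform. By Lemma~\ref{lem:count}(1), this has probability at most $K^C/n$.
\item[(b)] The link between the former partners lies on a short orbit of $\pi^\circ$. Given $(\pi^\circ,v)$ and $\mathcal O$, each link plays this role with probability at most $1/n_j$. Moreover, $\pi^\circ$ has at most $2m$ more short orbits than $\pi$. So this too has probability at most $K^C/n$.
\item[(c)] The root link lies on another short orbit of $\pi^\circ$. By \eqref{eq:switch} and Lemma~\ref{lem:count}(3), this has probability at most $2m\kappa_n^j+n^{-1/3}$.
\end{enumerate}

Let $X=(\#_1(W),\dots,\#_L(W),S_{L+1},\dots,S_K)$, and let $\mathbf e_j$ be the coordinate vectors. For $L<j\le K$ and every function $g$ with $|g|\le1$, we have shown that
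\begin{equation}\label{eq:bias}
\big|\E[jX_j\,g(X-\mathbf e_j)]-\E g(X)\big|\le C(\kappa_n^j+n^{-1/3}).
\end{equation}

Consider the process in which each coordinate $j>L$ receives immigrants at rate $1/j$ and each individual dies at rate $1$. The first $L$ coordinates stay fixed. Let $T_t$ be its semigroup and $\mathcal A$ its generator. For an indicator function $\varphi$, the function $u=-\int_0^\infty(T_t\varphi-T_\infty\varphi)\,dt$ solves $\mathcal Au=\varphi-T_\infty\varphi$.

An extra individual survives until time $t$ with probability $e^{-t}$. So $g_j=u(\cdot+\mathbf e_j)-u$ is bounded by $1$. By \eqref{eq:bias},
\[
|\E\varphi(X)-\E T_\infty\varphi(X)|=\Big|\sum_{L<j\le K}\frac1j\,\E\big[g_j(X)-jX_j\,g_j(X-\mathbf e_j)\big]\Big|\le C\delta_L+o(1).
\]
The operator $T_\infty$ replaces the coordinates $j>L$ by the variables $P_j$. Finally, Lemma~\ref{lem:count}(2) allows us to replace $S_j$ by $\#_j(W)$ at a cost $C\delta_L+o(1)$. \qed

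\subsection{Proof of Theorem~\ref{thm:meta}}\label{sec:meta}

We first record the properties of the reference law.

\begin{lemma}\label{lem:unif}
For a uniform permutation of prescribed sign, $(\#_j)_{j\le K}$ is within $o(1)$ of $(P_j)_{j\le K}$ in total variation. The two limit laws of Theorem~\ref{thm:main}(1) hold, also conditionally on any fixed values of $\#_1,\dots,\#_L$.
\end{lemma}

\begin{proof}
We use the Feller coupling \cite[Chapter 1]{ABT}. Let $\xi_i$ be independent Bernoulli variables with means $1/i$. The spacings between ones in $\xi_1\cdots\xi_n1$ are distributed as the cycle lengths of a uniform permutation. The numbers of spacings of length $j$ in the infinite sequence are independent Poisson variables with means $1/j$.

With probability $1-o(1)$, all spacings of length at most $K$, in both sequences, lie in $[1,K^2]$. The parity of $\sum_{K^2<i\le K^3}\xi_i$ has bias $\prod(1-2/i)=o(1)$. Since $\ln K=o(\sqrt{\ln n})$, the two normalized statistics depend only on $(\xi_i)_{i>K^3}$, up to errors that vanish in probability. Thus the short cycles, the sign and these statistics are asymptotically independent. The classical limit theorems \cite{ABT} conclude.
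\end{proof}

\emph{Sufficiency.} Assume \eqref{H1} and \eqref{H2}, and fix $L$. Let $\mu$, $\mu_L$ and $\nu$ be the laws of the cycle types of $W$, of $W^{(L)}$, and of a uniform permutation with the sign of $W$. Write $Y=(\#_1,\dots,\#_K)$.

By Lemma~\ref{lem:count}, the vector $(\#_j(W))_{j\le L}$ is tight. Lemma~\ref{lem:unif} then shows that the law of $Y$ under $\mu_L$ is within $o(1)$ of the second law in Proposition~\ref{prop:short}. So the laws of $Y$ under $\mu$ and $\mu_L$ are within $C\delta_L+o(1)$ of each other.

Since $K/J\to\infty$, the same lemma gives $\mu_L(\mathcal B)\to1$. Together with the first assertion of Proposition~\ref{prop:merge}, this yields $\mu(\mathcal B^c)\le C\delta_L+o(1)$.

On $\mathcal B$, the density $d\mu/d\nu=f/2$ is uniformly within $o(1)$ of $f(\rho^*)/2$, which is a function of $Y$. The density $d\mu_L/d\nu$ is also a function of $Y$. Therefore
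\[
\sum_{\rho\in\mathcal B}|\mu(\rho)-\mu_L(\rho)|=\sum_y\big|\mu(\mathcal B,Y=y)-\mu_L(\mathcal B,Y=y)\big|+o(1).
\]
Combining these estimates, we obtain
\begin{equation}\label{eq:final}
\Delta_L(W)\le C\delta_L+o(1).
\end{equation}
Under our hypotheses, $\delta_L\le Ce^{-cL}$. The two limit laws hold under each $\mu_L$, by tightness and Lemma~\ref{lem:unif}. Letting $L\to\infty$ transfers them to $\mu$, which proves (1). If $A_n\to0$ and $\kappa_n\to0$, then $\delta_0\to0$, and \eqref{eq:final} gives one implication of (2).

\emph{Necessity.} Suppose that $A_n\to0$ and $\Delta_0(W)\to0$. Then $\#_1(W)$ converges in law to $P_1$. Use the coupling of Section~\ref{sec:short} with $j=1$.

Since $S_1(\pi^\circ)\le S_1(\pi)+2m$, equation \eqref{eq:switch} gives $\E[S_1;S_1>M]\le2\,\P(S_1>M-2m)$. So $S_1$ is uniformly integrable. As $S_1\le\#_1(W)$ and $\E S_1\to1$, the variable $S_1$ also converges in law to $P_1$. By \eqref{eq:switch} again, $S_1(\pi^\circ)$ converges to the size-biased law, which is that of $1+P_1$.

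On $\mathcal O$ and outside the event (a), we have $S_1(\pi^\circ)\ge S_1(\pi)+1$. The two sides have the same limit in law, so they are equal with probability $1-o(1)$.

Now take a symmetry of weight $\kappa_n$. By \eqref{eq:switch} and the count of simple orbits, all $m$ chords of the new orbit start in its agreement sets with probability $\kappa_n+o(1)$. When they do, the same circle carries a second simple orbit of length $1$. Outside (a), this forces $S_1(\pi^\circ)\ge S_1(\pi)+2$. Hence $\kappa_n\to0$. \qed

\subsection{Proof of Corollary~\ref{cor:free}}\label{sec:free}

For a finite group $G$, M\"uller's asymptotic formula \cite{Mul} implies
\[
|\Hom(G,\kS_{n-1})|\,/\,|\Hom(G,\kS_n)|\sim n^{1/|G|-1}.
\]
So a uniform action has on average $O(n^{d/|G|})$ points in $G$-orbits of size $d$. The restrictions $\phi_a$ of $\phi$ to the factors are independent, and their laws are invariant under conjugation. We may thus replace $\phi_a$ by $\pi_a\phi_a\pi_a^{-1}$ and condition on the $\phi_a$. By Markov's inequality, we may assume that each $\phi_a$ has $O(\sqrt n)$ points with a nontrivial stabilizer, and $O(n^{1/3})$ points with a stabilizer of order at least $3$.

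After conjugation, $\gamma=\gamma_\ell\cdots\gamma_1$ with $\ell\ge2$, $1\ne\gamma_i\in G_{b_i}$ and $b_{i+1}\ne b_i$ cyclically. Define $W$ as in the proof of Theorem~\ref{thm:main}, with $\tau_{2i-1}=\phi_{b_i}(\gamma_i)$. Then \eqref{H1} holds. By the assumptions on $\gamma$, every symmetry compares two distinct elements of some factor. Hence $\kappa_n=O(n^{-1/2})$.

The term with $A_n$ in \eqref{eq:delta} comes only from the orbits on segments. By the proof of \eqref{eq:final} with $L=0$, it suffices to show that the expected number of short orbits of this kind tends to $0$.

In the count \eqref{eq:segment}, the reflection pairs some syllable $\gamma_i$ with a syllable $\gamma_{i'}\ne\gamma_i^{-1}$. The element $\gamma_{i'}\gamma_i\ne1$ fixes the site where the corresponding chord starts. If this chord lies in an ordinary cluster, that cluster has $O(\sqrt n)$ choices instead of $n$. If it lies at an end, the stabilizer of the site contains the distinct elements $1,\gamma_i,\gamma_{i'}^{-1}$. That end then has $O(n^{1/3})$ choices instead of $O(\sqrt n)$. Summing over $E\le mK$ gives $O(Kn^{-1/6})=o(1)$. \qed

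\section{Further discussions}

We first examine the sharpness of the hypotheses. The condition $F_w=o(\sqrt n)$ in Theorem~\ref{thm:main}(2) cannot be relaxed to $O(\sqrt n)$. Let $w$ be a word in two letters that is not a proper power. Let $\sigma_1$ and $\sigma_2$ each have $\lfloor2\sqrt n\rfloor$ fixed points and one other cycle. Then $\kappa_w\to0$, but the number of common fixed points is asymptotically Poisson with mean $4$. Hence
\[
\limsup_{n\to\infty}\P(\#_1(w(\sigma))=0)\le e^{-4}<e^{-1}.
\]
Part (1) of the theorem still applies to this example.

The condition on $\kappa_w$ in part (1) cannot be dropped. If $\sigma_1$ and $\sigma_2$ are involutions without fixed points and $w(\sigma)=\sigma_2\sigma_1$, then $F_w=0$ and $\kappa_w=1$. The cycles of $w(\sigma)$ come in pairs of equal length, which rules out the limit $\mathrm{PD}(1)$.

Our estimates also feed back into \cite{GK}. Take deterministic classes satisfying the hypotheses of Theorem~\ref{thm:main}(1). Since $Q$ is arbitrary in Lemma~\ref{lem:char}(1), for all $\alpha,\eps>0$ we have
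\[
\lim_{n\to\infty}n^{-\alpha}\ln\P\big(\#(w(\sigma))>\eps n^\alpha\big)=-\infty .
\]
Thus $w(\sigma)$ belongs to the classes $\mathcal{CI}_{\alpha,\alpha}$ of Guionnet and Kammoun, even when none of the inputs does.

Finally, we do not treat the range $\sqrt n\ll F_w\ll n$, in which $w(\sigma)$ may have a diverging number of fixed points. We expect the limit $\mathrm{PD}(1)$ to persist there as long as $\kappa_w$ stays away from $1$.

\end{document}
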